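\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\axy}{\langle X,Y\rangle}
\newcommand{\s}[1]{S_{#1}(X^2,Y^2)}
\newcommand{\csim}{\stackrel{\mathrm{cyc}}{\thicksim}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The fourth BMV coefficient]{Sums of hermitian squares for the fourth\\ BMV coefficient: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burgdorf proved that for every $m$ the coefficient of $t^4$ in the non-commutative polynomial $(X^2+tY^2)^m$ is a sum of Hermitian squares and commutators. We give a short proof which treats all $m$ at once. After averaging over four rotations, the theorem reduces to one product of two factors, each equal to $1$. There is no need to distinguish parities, to decide which words are cyclically equivalent, or to count their classes.
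\end{abstract}

\maketitle

\section{Introduction}

The Bessis-Moussa-Villani (BMV) conjecture arose in 1975 in work on quantum partition functions \cite{bmv}. By Lieb and Seiringer \cite{ls} it is equivalent to the assertion that $\tr((A+tB)^m)$ has nonnegative coefficients in $t$ for every $m\in\N$ and all positive semidefinite matrices $A,B$ of equal size. We write
$$(A+tB)^m=\sum_{k\geq0}t^kS_{m,k}(A,B),$$
so that $S_{m,k}(A,B)$ is the sum of the words with $k$ letters $B$ and $m-k$ letters $A$.

H\"agele \cite{hag} settled $m=7$ by means of a sum of squares, and Klep and Schweighofer \cite{ks} developed his method to reach $m\leq13$. For $k=4$, Burgdorf \cite{bur} found sums of squares for all $m$. Independent proofs are due to Landweber and Speer \cite{las} for odd $m$, and to Collins, Dykema and Torres-Ayala \cite{cdt} for $m\equiv2\pmod 4$. The conjecture itself was proved by Stahl \cite{sta} with analytic methods, and P\u{a}unescu, R\u{a}dulescu and Thom \cite{prt} recently extended it to finite von Neumann algebras. Our subject is Burgdorf's algebraic theorem.

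To state it, let $\R\axy$ be the algebra of real polynomials in non-commuting variables $X,Y$, and let $g\mapsto g^*$ be the linear map which reverses every word. The products $g^*g$ are the \textit{Hermitian squares}.

\begin{definition}
Following \cite{ks}, we call $f,g\in\R\axy$ \textit{cyclically equivalent}, and write $f\csim g$, if $f-g$ is a sum of commutators $uv-vu$ with $u,v\in\R\axy$.
\end{definition}

\begin{theorem}[Burgdorf \cite{bur}]\label{main}
For every $m\in\N$ there is a sum of Hermitian squares $f\in\R\axy$ with $\s{m,4}\csim f$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item Substituting $X=A^{1/2}$ and $Y=B^{1/2}$ gives $\tr S_{m,4}(A,B)\geq0$ for positive semidefinite $A,B$. Trace positivity alone does not yield such a representation: $\s{6,3}$ has none \cite{hag,ks}.
\item The squares used below are Burgdorf's, written in one formula for both parities. Averaging over rotations is a standard way to rewrite $S_{m,k}$, see e.g.\ \cite[Section 2.2]{hei}. The closest earlier argument is that of Landweber and Speer \cite[Section 2]{las}. It ends with the observation that if $a+b+c+d$ is odd, then exactly one of $a+b$ and $c+d$ is less than half the total. Our contribution is to average the sum of squares as well, and to turn this observation into the product identity \eqref{key}, which also holds when ties occur.
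\end{enumerate}
\end{remark}

The next section contains the whole proof and uses no outside result.

\section{Case $m$ arbitrary}

Since $S_{m,4}=0$ for $m<4$, we may assume that $n:=m-4\geq0$. From now on $A:=X^2$ and $B:=Y^2$, and all indices are nonnegative integers. We put
$$\theta_s:=\begin{cases}1&\text{if }s<n/2,\\ \frac12&\text{if }s=n/2,\\ 0&\text{if }s>n/2,\end{cases}
\qquad\text{so that}\qquad \theta_s+\theta_{n-s}=1,$$
and we define a sum of Hermitian squares $f$ by
$$f:=m\sum_{a\leq n/2}f_a^*f_a,\qquad
f_a:=\sum_{b\leq n/2-a}\theta_{a+b}\,X^aBA^bBX^{n-a-2b}.$$

\begin{example}
For $m=6$ we get $f_0=B^2A+\frac12BAB$ and $f_1=\frac12XB^2X$. Hence
$f\csim 6A^2B^4+6ABAB^3+3AB^2AB^2\csim S_{6,4}(A,B)$.
\end{example}

To compare $f$ with $S_{m,4}(A,B)$, let $\Delta:=\{(a,b,c,d)\mid a+b+c+d=n\}$ and
$$w(a,b,c,d):=A^aBA^bBA^cBA^dB.$$

\begin{lemma}\label{expand}
We have
$$S_{m,4}(A,B)\csim\sum_\Delta(a+1)\,w(a,b,c,d),\qquad
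f\csim\sum_\Delta m\,\theta_{d+a}\theta_{a+b}\,w(a,b,c,d).$$
\end{lemma}

\begin{proof}
The words of $S_{m,4}(A,B)$ are $A^iBA^bBA^cBA^dBA^{a-i}$ with $(a,b,c,d)\in\Delta$ and $0\leq i\leq a$. Moving $A^{a-i}$ to the front gives the first formula.

In $f_a^*f_a$, the term of index $d$ in $f_a^*$ times the term of index $b$ in $f_a$ is $\theta_{d+a}\theta_{a+b}$ times the word
$$X^{n-a-2d}BA^dB\,A^a\,BA^bBX^{n-a-2b}\csim w(a,b,c,d),\qquad c:=n-a-b-d.$$
The only restrictions on $a,b,d$ are $a+b\leq n/2$ and $d+a\leq n/2$, and they imply $c\geq0$. At all other points of $\Delta$ we have $\theta_{d+a}\theta_{a+b}=0$. This gives the second formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The rotation $(a,b,c,d)\mapsto(b,c,d,a)$ permutes $\Delta$, and $w(a,b,c,d)\csim w(b,c,d,a)$. Up to cyclic equivalence, we may therefore replace the coefficient in each sum of Lemma \ref{expand} by its average over the four rotations. Both averages equal $m/4$, because
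$$(a+1)+(b+1)+(c+1)+(d+1)=m$$
and
\begin{equation}\label{key}
\begin{split}
&\theta_{d+a}\theta_{a+b}+\theta_{a+b}\theta_{b+c}+\theta_{b+c}\theta_{c+d}+\theta_{c+d}\theta_{d+a}\\
&\qquad=(\theta_{a+b}+\theta_{c+d})(\theta_{b+c}+\theta_{d+a})=1.
\end{split}
\end{equation}
Thus $\s{m,4}\csim\frac m4\sum_\Delta w(a,b,c,d)\csim f$.
\end{proof}

\section{Concluding Remarks}

\begin{enumerate}[(a)]
\item The earlier proofs work with the cyclic equivalence classes of words. For odd $m$ every class has $m$ elements, and Landweber and Speer locate a unique representative in each, using different normal forms for even and odd exponents. For even $m$, classes of size $m/2$ or $m/4$ appear. Burgdorf therefore treats the two parities separately, each by a case analysis of coincidences between words followed by a count. An average over rotations is valid whether or not the four rotations are distinct, which is why none of these steps occurs above.

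\item The same argument shortens the proof of \cite[Proposition 3.3]{cdt}, where the squares involve only $A$ and $B$. This refinement, also announced in \cite{bur}, is not needed for Theorem \ref{main}. Let $n=2\ell$ with $\ell$ odd. In our notation the statement is
$$S_{m,4}(A,B)\csim\frac m2\sum_p g_p^*g_p,\qquad
g_p:=\sum_{\substack{i\in\{p-1,p\},\ i,b\geq0\\ p+i+b\leq\ell}}A^iBA^bBA^{\ell-i-b}.$$
The term $(j,d)$ of $g_p^*$ times the term $(i,b)$ of $g_p$ is cyclically equivalent to $w(a,b,c,d)$, with $a=i+j$ and $c=n-a-b-d\geq0$. Each $a$ arises from two triples $(p,i,j)$. For even $a$ they have $i=j$ and $p\in\{i,i+1\}$, and for odd $a$ they have $\{i,j\}=\{p-1,p\}$. The restrictions on $b$ and $d$ read
$$a+b\leq\ell-(p-j),\qquad d+a\leq\ell-(p-i).$$
Put $\delta_\ell=\frac12$ and $\delta_s=0$ for $s\neq\ell$. The conditions $s\leq\ell$ and $s\leq\ell-1$ have indicator functions $\theta_s+\delta_s$ and $\theta_s-\delta_s$. Adding the contributions of the two triples, we obtain
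$$\sum_pg_p^*g_p\csim2\sum_\Delta\big(\theta_{d+a}\theta_{a+b}+(-1)^a\delta_{d+a}\delta_{a+b}\big)\,w(a,b,c,d).$$
The second summand vanishes except at the points $(a,b,a,b)$ with $a+b=\ell$. As $\ell$ is odd, one rotation changes its sign, so its average is $0$. By \eqref{key} the right-hand side is cyclically equivalent to $\frac12\sum_\Delta w(a,b,c,d)$, hence to $\frac2mS_{m,4}(A,B)$, as claimed.

\item Identity \eqref{key} depends on the fact that four cyclically ordered exponents split into two adjacent pairs in exactly two ways. Theorem \ref{main} itself fails for larger even $k$: if $m$ and $k$ are even and $6\leq k\leq m-10$, then no sum of Hermitian squares is cyclically equivalent to $\s{m,k}$ \cite{cdt}.
\end{enumerate}

\end{document}
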